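\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bchi}{\boldsymbol\chi}

\title{Sums of three prime cubes to large smooth moduli,\\
and an explicit bound in a problem of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_3(n)$ count the representations of $n$ as a sum of three cubes of
primes. We prove that
\[
 F_3(n)\ge\exp\Bigl(\bigl(\sqrt{5/6}-o(1)\bigr)
 \frac{\sqrt{\log n}}{\log\log n}\Bigr)
\]
for infinitely many $n$. Earlier work gave this only with an unspecified
positive constant. The main step is an asymptotic formula for the number of
solutions of $p_1^3+p_2^3+p_3^3\equiv0\pmod A$ in primes of size $X$. It holds
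for smooth squarefree $A$ up to $X^{5/4-\varepsilon}$, so the modulus may be
much larger than the variables. We also show that there are positive integers
with arbitrarily many disjoint representations as $p_1^4+p_2^4-p_3^4-p_4^4$.
\end{abstract}

\section{Introduction}

Let $F_k(n)$ be the number of unordered representations
$n=p_1^k+\dots+p_k^k$ in primes. Erd\H{o}s asked whether $F_k$ is unbounded
for every $k\ge2$; see \cite[p.~47]{EG} and Erd\H{o}s Problem 979. Put
\[
 L(N)=\frac{\sqrt{\log N}}{\log\log N}.
\]

\subsection*{Previous results}

Wang and Zhang \cite{WZ} proved that $\limsup F_3(n)=\infty$ and
$\limsup F_4(n)\ge2$. Their proof gives
\begin{equation}\label{eq:old}
 F_3(n)\ge\exp(cL(n))\quad\text{for infinitely many }n
\end{equation}
with some $c>0$. Croot, Mao, Pohoata, Sheffer and Yip
\cite[Theorem~1.7]{CMPSY} had shown that every $B_3[g]$ subset of
$\{1^3,\dots,X^3\}$ has size $O(g^{1/9}X\exp(-c'L(X)))$ for some $c'>0$.
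Applied to the prime cubes, this also gives \eqref{eq:old}. Neither paper
gives a value for $c$, and we know of no stronger lower bound.

\subsection*{New results}

\begin{theorem}\label{thm:main}
Let $0<c<\sqrt{5/6}=0.9128\ldots$. For every sufficiently large $N$, there are
at least $N^{1/4}$ integers $n\le N$ each having at least $\exp(cL(N))$
unordered representations as a sum of the cubes of three distinct primes. In
particular, \eqref{eq:old} holds for every $c<\sqrt{5/6}$.
\end{theorem}

For squarefree $A$, define the local density
\[
 \sigma(A)=\frac{A}{\varphi(A)^3}\,
 \#\{(x,y,z)\in((\Z/A\Z)^\times)^3:\ x^3+y^3+z^3=0\}.
\]
Let $P^+(A)$ be the largest prime factor of $A$, with $P^+(1)=1$.
Theorem~\ref{thm:main} follows from the next two results.

\begin{theorem}\label{thm:asymp}
Fix $\varepsilon>0$. Let $X$ be a large integer. Let $A$ be squarefree, with no
prime factor below $17$, and suppose that $A\,P^+(A)\le X^{5/4-\varepsilon}$.
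Then
\[
 \sum_{\substack{X<p_1,p_2,p_3\le2X\\ A\mid p_1^3+p_2^3+p_3^3}}
 \log p_1\log p_2\log p_3
 =\frac{\sigma(A)X^3}{A}
 \Bigl(1+O_\varepsilon\Bigl(\frac1{\log X}\Bigr)\Bigr).
\]
\end{theorem}

\begin{proposition}\label{prop:local}
As $M\to\infty$, the maximum of $\sigma(A)$ over squarefree $A\le M$ is
$\exp((\sqrt2+o(1))L(M))$. Moreover, for large $Y$ there is a squarefree $A_Y$,
with all prime factors in $[17,Y]$, such that
\begin{equation}\label{eq:AY}
 \log A_Y\sim\frac Y8,\qquad \log\sigma(A_Y)\sim\frac{\sqrt Y}{2\log Y}.
\end{equation}
\end{proposition}

Proposition~\ref{prop:local} shows why moduli larger than $X$ are needed.
The bound \eqref{eq:old} comes from averaging over the multiples of a modulus
$A$, which gains the factor $\sigma(A)$. If the primes have size $X$ and
$A\le X^\kappa$, this factor gives at most the constant $\sqrt{2\kappa/3}$.
The moduli in \cite{WZ} are at most $X^{1/2}$, so they cannot give more than
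$0.577\ldots$. More generally, an argument that spreads the variables over the
residue classes modulo $A$ needs $\kappa\le1$, and so cannot pass
$\sqrt{2/3}=0.816\ldots$. Theorem~\ref{thm:asymp} allows every $\kappa<5/4$.

We also strengthen the quartic theorem of \cite{WZ}.

\begin{theorem}\label{thm:quartic}
For every $m\ge1$, infinitely many positive integers have $m$ representations
as $p_1^4+p_2^4-p_3^4-p_4^4$ in which all $4m$ primes are distinct.
\end{theorem}

Taking $m=2$ and moving the negative terms across recovers
$\limsup F_4(n)\ge2$.

\subsection*{What is not proved}

Theorem~\ref{thm:main} improves the constant in the exponent of
\eqref{eq:old}, not the order $L(n)$ of that exponent. It does not reach
$\sqrt2$, which by Proposition~\ref{prop:local} is the most that the densities
$\sigma(A)$ with $A\mid n$ can supply. We do not prove that $F_k$ is unbounded
for any $k\ge4$.

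\subsection*{Method and notation}

The use of primes at which the Fermat cubic has negative Frobenius trace comes
from \cite{CMPSY,WZ}. To pass $A=X$ we prove a large values estimate for cubic
exponential sums (Lemma~\ref{lem:large}). It adapts the
Hal\'asz--Montgomery method \cite{Mo} and Huxley's subdivision argument
\cite{Hu} for Dirichlet polynomials. Cosets of subgroups of $\Z/A\Z$ take the
place of subintervals. This works because a smooth modulus has divisors of
nearly every size.

The letters $p$ and $\ell$ denote primes, $e(t)=e^{2\pi it}$, and $\omega(A)$
is the number of prime factors of $A$. We often use that
$C^{\omega(A)}=X^{o(1)}$ for fixed $C\ge1$, uniformly for $A\le X^2$.

\section{Quoted results}

Besides the prime number theorem and Hasse's bound, we use the following.

\begin{description}
\item[Hecke] (see \cite[\S2.4]{Su}). For $\ell\equiv1\pmod3$, write the number
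of $\F_\ell$-points of the projective curve $x^3+y^3+z^3=0$ as
$\ell+1+2\sqrt\ell\cos\alpha_\ell$, with $\alpha_\ell\in[0,\pi]$. This elliptic
curve has complex multiplication by $\mathbb Q(\sqrt{-3})$. For each fixed
interval $I\subseteq[0,\pi]$,
\[
 \#\{\ell\le Y:\ \ell\equiv1\ (\mathrm{mod}\ 3),\ \alpha_\ell\in I\}
 =\Bigl(\frac{|I|}{2\pi}+o(1)\Bigr)\frac Y{\log Y}.
\]

\item[Weil] (see \cite[Chapter~11]{IK}). If $\ell\ge5$ and $f\in\F_\ell[x]$
has degree $3$, then $|\sum_{x\bmod\ell}e(f(x)/\ell)|\le2\sqrt\ell$.

\item[Harman] \cite[Theorem~1]{Ha}. If $(a,q)=1$ and $\eta>0$, then
\[
 \sum_{p\le x}(\log p)\,e(ap^3/q)\ll_\eta
 x^{1+\eta}\bigl(q^{-1}+x^{-1/2}+qx^{-3}\bigr)^{1/16}.
\]

\item[Vaughan] (see \cite[Chapter~28]{Da}). Put
$\psi(u,\chi)=\sum_{n\le u}\Lambda(n)\chi(n)$. For $x\ge2$ and $Q\ge1$,
\[
 \sum_{q\le Q}\frac q{\varphi(q)}
 \sum_{\substack{\chi\bmod q\\ \text{primitive}}}\max_{u\le x}|\psi(u,\chi)|
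 \ll(x+x^{5/6}Q+x^{1/2}Q^2)(\log Qx)^4.
\]

\item[Siegel--Walfisz] (see \cite[Chapter~22]{Da}). For fixed $B,C>0$, every
nonprincipal character $\chi$ of modulus at most $(\log x)^B$ satisfies
$\psi(x,\chi)\ll_{B,C}x(\log x)^{-C}$.

\item[Green--Tao--Ziegler] (\cite[Corollary~1.9]{GT}, made unconditional by
\cite{GTM,GTZ}). Take finitely many nonzero, pairwise nonproportional integer
linear forms in two variables. Suppose that for each $\ell$ there is a point of
$\F_\ell^2$ at which none of them vanishes. Then every nonempty open convex cone
on which they are all positive contains infinitely many integer points at which
they are all prime.
\end{description}

\section{The local densities}

The function $\sigma$ is multiplicative, by the Chinese remainder theorem. If
$\ell\equiv2\pmod3$, cubing permutes $\F_\ell^\times$, and so
\[
 \sigma(\ell)=\frac{\ell(\ell-2)}{(\ell-1)^2}=1-\frac1{(\ell-1)^2}.
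\]
If $\ell\equiv1\pmod3$, exactly nine points of the Fermat cubic have a zero
coordinate, and so
\[
 \sigma(\ell)=\frac{\ell\,(\ell-8+2\sqrt\ell\cos\alpha_\ell)}{(\ell-1)^2}.
\]
Thus $\sigma(\ell)>0$ for $\ell\ge17$, and $\sigma(\ell)\to1$ as
$\ell\to\infty$. Consequently, for squarefree $A$ with no prime factor below
$17$ and every $\eta>0$,
\begin{equation}\label{eq:sigmalower}
 \sigma(A)\gg_\eta A^{-\eta}.
\end{equation}
Let $\mathcal P$ be the set of primes $\ell\ge17$ with $\ell\equiv1\pmod3$.
Then
\begin{equation}\label{eq:logsigma}
 \log\sigma(\ell)=\frac{2\cos\alpha_\ell}{\sqrt\ell}+O\Bigl(\frac1\ell\Bigr)
 \qquad(\ell\in\mathcal P).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $g(t,\alpha)$ be Riemann integrable on $[\delta,1]\times[0,\pi]$ for each
$\delta>0$, and suppose that $g(t,\alpha)\ll t^{-1/2}$. Then
\begin{equation}\label{eq:equi}
 \frac{\log Y}Y\sum_{\ell\in\mathcal P,\ \ell\le Y}g(\ell/Y,\alpha_\ell)
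 \longrightarrow\frac1{2\pi}\int_0^\pi\!\!\int_0^1g(t,\alpha)\,dt\,d\alpha.
\end{equation}
Indeed, Hecke's theorem gives this for indicator functions of rectangles, and
hence for the part of $g$ with $t\ge\delta$. For large $Y$, the part with
$t<\delta$ contributes $O(\sqrt\delta)$ to each side, because
$\sum_{\ell\le u}\ell^{-1/2}\ll\sqrt u/\log u$. The prime number theorem also
gives
\begin{equation}\label{eq:logs}
 \sum_{\ell\le Y}\Bigl(1-\frac{\log\ell}{\log Y}\Bigr)
 =o\Bigl(\frac Y{\log Y}\Bigr).
\end{equation}

Let $D=\{(t,\alpha)\in(0,1]\times[0,\pi]:\cos\alpha\ge\sqrt t\}$. Integrating
first in $t$, and using $\int_0^{\pi/2}\cos^2\alpha\,d\alpha=\pi/4$, we find
\begin{equation}\label{eq:integrals}
 \frac1{2\pi}\iint_Ddt\,d\alpha=\frac18,\qquad
 \frac1{2\pi}\iint_D\frac{2\cos\alpha}{\sqrt t}\,dt\,d\alpha=\frac12.
\end{equation}
Let $A_Y$ be the product of the primes $\ell\in\mathcal P$ with
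$(\ell/Y,\alpha_\ell)\in D$. Then \eqref{eq:AY} follows from
\eqref{eq:logsigma}--\eqref{eq:integrals}, since the error terms in
\eqref{eq:logsigma} sum to $O(\log Y)$. Taking $Y=(8-\eta)\log M$ with $\eta>0$
arbitrarily small gives the lower bound for the maximum.

For the upper bound, put $Y=8\log M$ and $\lambda=2/(\sqrt Y\log Y)$. Let
$A\le M$ be squarefree. The primes outside $\mathcal P$ contribute a bounded
factor to $\sigma(A)$, and $\sum_{\ell\mid A}1/\ell\ll\log Y$. If
$\sigma(A)>0$, it follows that
\[
 \log\sigma(A)\le\lambda\log M+
 \sum_{\ell\in\mathcal P}
 \max\Bigl(0,\frac{2\cos\alpha_\ell}{\sqrt\ell}-\lambda\log\ell\Bigr)
 +O(\log Y).
\]
The terms with $\ell>Y$ vanish. By \eqref{eq:equi}--\eqref{eq:integrals}, the
sum is $(\frac12-\frac28+o(1))\sqrt Y/\log Y$. Also
$\lambda\log M=\frac14\sqrt Y/\log Y$. Hence
\[
 \log\sigma(A)\le\Bigl(\frac12+o(1)\Bigr)\frac{\sqrt Y}{\log Y}
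 =(\sqrt2+o(1))L(M).\qedhere
\]
\end{proof}

\section{Large values of cubic exponential sums}

We shall use repeatedly that, for squarefree $q$, each residue modulo $q$ has
at most $3^{\omega(q)}$ cube roots.

\begin{lemma}\label{lem:large}
Let $X$ be a positive integer, and let $A$ be squarefree and coprime to $6$.
Put $y=P^+(A)$ and $Z=4^{\omega(A)}(1+\log A)$. For complex numbers $b_n$ with
$|b_n|\le1$, let
\[
 U(h)=\sum_{X<n\le2X}b_n\,e(hn^3/A).
\]
Then
\begin{equation}\label{eq:second}
 \sum_{h\bmod A}|U(h)|^2\le ZX(X+A),
\end{equation}
and, for $0<V\le X$,
\begin{equation}\label{eq:large}
 \#\{h\bmod A:|U(h)|\ge V\}\le\frac{2ZX^2}{V^2}+\frac{8Z^3yAX^4}{V^6}.
\end{equation}
\end{lemma}

\begin{proof}
By orthogonality, the left side of \eqref{eq:second} is at most $A$ times the
number of pairs $n,n'\in(X,2X]$ with $n^3\equiv n'^3\pmod A$. There are at most
$3^{\omega(A)}X(X/A+1)$ such pairs. This proves \eqref{eq:second}. We prove
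\eqref{eq:large} in three steps.

\medskip\noindent\emph{Step 1: completion.}
Let $q\mid A$, and put $C(k,m)=\sum_{n\bmod q}e((kn^3+mn)/q)$. This sum factors
over the primes $\ell\mid q$. If $\ell\nmid m$, the factor at $\ell$ vanishes
when $\ell\mid k$, and otherwise has modulus at most $2\sqrt\ell$ by Weil's
bound. If $\ell\mid m$, we use the trivial bound $\ell$. Thus, for every $k$,
\[
 |C(k,m)|\le2^{\omega(q)}q^{1/2}(m,q)^{1/2}.
\]
Fourier inversion gives
\[
 \sum_{X<n\le2X}e(kn^3/q)
 =\frac1q\sum_{-q/2<m\le q/2}C(k,m)\sum_{X<n\le2X}e(-mn/q).
\]
For $m\ne0$, the inner sum has modulus at most $q/(2|m|)$. Moreover,
\[
 \sum_{1\le m\le q}\frac{(m,q)^{1/2}}m
 \le\sum_{d\mid q}d^{-1/2}(1+\log q)\le2^{\omega(q)}(1+\log q).
\]
Therefore, for every integer $k$,
\begin{equation}\label{eq:complete}
 \Bigl|\sum_{X<n\le2X}e(kn^3/q)-\frac Xq\sum_{n\bmod q}e(kn^3/q)\Bigr|
 \le Zq^{1/2}.
\end{equation}

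\medskip\noindent\emph{Step 2: one coset.}
Fix $h_0$. Let $\mathcal K$ be the set of $k\bmod q$ with
$|U(h_0+kA/q)|\ge V$, and let $R=|\mathcal K|$. For $k\in\mathcal K$, choose
$c_k$ of modulus $1$ with $c_kU(h_0+kA/q)>0$. Put
\[
 G(n)=\sum_{k\in\mathcal K}c_k\,e(kn^3/q).
\]
By the Cauchy--Schwarz inequality,
\[
 R^2V^2\le\Bigl|\sum_{X<n\le2X}b_n\,e(h_0n^3/A)\,G(n)\Bigr|^2
 \le X\sum_{X<n\le2X}|G(n)|^2.
\]
Expand $|G(n)|^2$, apply \eqref{eq:complete} to each difference $k-k'$, and
recombine the main terms. This gives
\[
 \sum_{X<n\le2X}|G(n)|^2\le\frac Xq\sum_{n\bmod q}|G(n)|^2+Zq^{1/2}R^2.
\]
The bound on the number of cube roots and Parseval's identity give
\[
 \sum_{n\bmod q}|G(n)|^2
 \le3^{\omega(q)}\sum_{u\bmod q}\Bigl|\sum_{k\in\mathcal K}c_k\,e(ku/q)\Bigr|^2
 \le ZqR.
\]
Hence $R^2V^2\le ZX^2R+ZXq^{1/2}R^2$. It follows that
\begin{equation}\label{eq:coset}
 R\le\frac{2ZX^2}{V^2}\qquad\text{whenever}\qquad
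 q\le q_0:=\frac{V^4}{4Z^2X^2}.
\end{equation}

\medskip\noindent\emph{Step 3: subdivision.}
The right side of \eqref{eq:large} equals $2ZX^2V^{-2}(1+yA/q_0)$. If $q_0<1$,
this exceeds $A$ and there is nothing to prove. Otherwise, let $q$ be the
largest divisor of $A$ with $q\le q_0$. If $q\ne A$, then $q\ell>q_0$ for any
prime $\ell\mid A/q$, so $q>q_0/y$. In either case $A/q\le1+yA/q_0$. The group
$\Z/A\Z$ is the union of $A/q$ cosets $\{h_0+kA/q:k\bmod q\}$. Applying
\eqref{eq:coset} to each of them proves \eqref{eq:large}.
\end{proof}

\section{Proof of Theorem~\ref{thm:asymp}}

We may assume that $\varepsilon\le1/100$. Since $P^+(A)^2\le X^{5/4}$, no prime
in $(X,2X]$ divides $A$. Put
\[
 T(\beta)=\sum_{X<p\le2X}(\log p)\,e(\beta p^3),\qquad
 S_q=\sum_{\substack{a\bmod q\\(a,q)=1}}T(a/q)^3,\qquad Q=X^{1/6}.
\]
By orthogonality, the sum in the theorem equals
\begin{equation}\label{eq:orth}
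 \frac1A\sum_{h\bmod A}T(h/A)^3=\frac1A\sum_{q\mid A}S_q.
\end{equation}

\subsection*{Large denominators}

Apply Lemma~\ref{lem:large} to $U(h)=T(h/A)/\log(2X)$. Here $Z=X^{o(1)}$ and
$yA\le X^{5/4-\varepsilon}$. Let $\mathfrak m$ be the set of $h\bmod A$ for
which $h/A$ has reduced denominator greater than $Q$. For $h\in\mathfrak m$,
Harman's estimate gives $U(h)\ll_\eta X^{1-1/96+\eta}$. So
$|U(h)|\le X^{99/100}$ once $X$ is large.

By \eqref{eq:second}, the $h$ with $|U(h)|\le X^{3/4}$ contribute at most
\[
 X^{3/4}\cdot ZX(X+A)\le X^{3-\varepsilon+o(1)}
\]
to $\sum_{h\in\mathfrak m}|U(h)|^3$. The other $h\in\mathfrak m$ fall into
$O(\log X)$ ranges $V<|U(h)|\le2V$, with $X^{3/4}\le V\le X^{99/100}$. By
\eqref{eq:large}, each range contributes
\[
 \ll Z^3\bigl(X^2V+yAX^4V^{-3}\bigr)
 \le Z^3\bigl(X^{3-1/100}+yAX^{7/4}\bigr)\le X^{3-\varepsilon+o(1)}.
\]
Consequently
\begin{equation}\label{eq:minor}
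 \sum_{q\mid A,\ q>Q}|S_q|\le X^{3-\varepsilon+o(1)}.
\end{equation}

\subsection*{Small denominators}

For squarefree $q$, the Ramanujan sum $\sum_{(a,q)=1}e(an/q)$ equals
$\prod_{\ell\mid q}\rho_\ell(n)$, where
$\rho_\ell(n)=\ell\,\mathbf 1_{\ell\mid n}-1$. Thus
\begin{equation}\label{eq:Sq}
 S_q=\sum_{X<p_1,p_2,p_3\le2X}\log p_1\log p_2\log p_3
 \prod_{\ell\mid q}\rho_\ell(p_1^3+p_2^3+p_3^3).
\end{equation}
On $(\F_\ell^\times)^3$, expand in triples $\bchi=(\chi_1,\chi_2,\chi_3)$ of
characters modulo $\ell$:
\[
 \rho_\ell(x_1^3+x_2^3+x_3^3)
 =\sum_{\bchi}J_\ell(\bchi)\,\chi_1(x_1)\chi_2(x_2)\chi_3(x_3),
\]
where
\[
 J_\ell(\bchi)=\frac1{(\ell-1)^3}\sum_{a=1}^{\ell-1}\ \prod_{i=1}^3\
 \sum_{x=1}^{\ell-1}\overline{\chi_i}(x)\,e(ax^3/\ell).
\]
If all three characters are principal, then $J_\ell(\bchi)=\sigma(\ell)-1$. In
general, the innermost sum equals
$\sum_{\xi^3=\chi_i}\xi(a)\,\tau(\overline\xi)$, where $\xi$ runs over
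characters modulo $\ell$ and $\tau$ is the Gauss sum. This has at most three
terms, each of modulus at most $\sqrt\ell$. So for every $\bchi$, including the
principal triple, and every $\ell\ge17$,
\begin{equation}\label{eq:J}
 |J_\ell(\bchi)|\le\frac{27\ell^{3/2}}{(\ell-1)^2}\le\frac{31}{\sqrt\ell}.
\end{equation}

From now on, $\bchi$ denotes a triple of characters modulo $A$, and
$J_\ell(\bchi)$ refers to its components at $\ell$. Let $r=r(\bchi)$ be the
least common multiple of the three conductors. Put
\[
 \theta(\chi)=\sum_{X<p\le2X}\chi(p)\log p,\qquad
 \Theta(\bchi)=\prod_{i=1}^3\theta(\chi_i),\qquad
 J(\bchi)=\prod_{\ell\mid r}J_\ell(\bchi).
\]
Then \eqref{eq:Sq} gives
\begin{equation}\label{eq:expand}
 \sum_{q\mid A,\ q\le Q}S_q
 =\sum_{\bchi:\ r\le Q}\Theta(\bchi)
 \sum_{\substack{q:\ r\mid q\mid A\\ q\le Q}}
 J(\bchi)\prod_{\ell\mid q/r}(\sigma(\ell)-1).
\end{equation}

No prime in $(X,2X]$ divides $A$, so $\theta(\chi)$ is unchanged when $\chi$ is
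replaced by the primitive character inducing it. Vaughan's estimate therefore
gives
\begin{equation}\label{eq:W}
 W:=\sum_{\substack{\chi\bmod A\\ \operatorname{cond}\chi\le Q}}|\theta(\chi)|
 \ll X(\log X)^4.
\end{equation}
Here removing the higher prime powers costs only $O(Q^2X^{1/2})=O(X)$. In
particular, $\sum_{\bchi:\,r\le Q}|\Theta(\bchi)|\le W^3\ll X^3(\log X)^{12}$.

We now drop the condition $q\le Q$ from the inner sum in \eqref{eq:expand}. This
adds at most $2^{\omega(A)}$ terms. By \eqref{eq:J}, each has modulus at most
$31^{\omega(A)}Q^{-1/2}$. The completed inner sum is $J(\bchi)\sigma(A/r)$.
Hence
\begin{equation}\label{eq:completed}
 \sum_{q\mid A,\ q\le Q}S_q
 =\sigma(A)\sum_{\bchi:\ r\le Q}\Theta(\bchi)\frac{J(\bchi)}{\sigma(r)}
 +O\bigl(X^{3-1/12+o(1)}\bigr).
\end{equation}

We have $\sigma(\ell)>0$ for all $\ell\ge17$, and
$31\ell^{-1/2}/\sigma(\ell)\le\ell^{-1/3}$ for all but finitely many $\ell$.
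Therefore $J(\bchi)/\sigma(r)\ll r^{-1/3}$, with an absolute constant. We split
the sum over $\bchi$ in \eqref{eq:completed} into three parts.
\begin{itemize}
\item The single term with $r=1$ is $X^3(1+O(1/\log X))$, by the prime number
theorem.
\item The terms with $r>(\log X)^{39}$ contribute
$\ll W^3(\log X)^{-13}\ll X^3/\log X$.
\item If $1<r\le(\log X)^{39}$, some $\chi_i$ is nonprincipal and has conductor
at most $(\log X)^{39}$. There are at most $(\log X)^{78}$ such characters.
Each has $\theta(\chi_i)\ll X(\log X)^{-87}$, by the Siegel--Walfisz theorem.
These terms therefore contribute $\ll W^2X(\log X)^{-9}\ll X^3/\log X$.
\end{itemize}
Together with \eqref{eq:minor}, this gives
\[
 \sum_{q\mid A}S_q
 =\sigma(A)X^3\Bigl(1+O\Bigl(\frac1{\log X}\Bigr)\Bigr)
 +O\bigl(X^{3-\varepsilon+o(1)}\bigr).
\]
By \eqref{eq:sigmalower}, the last term is
$O_\varepsilon(\sigma(A)X^3/\log X)$. The theorem now follows from
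\eqref{eq:orth}.\qed

\section{Proof of Theorem~\ref{thm:main}}

Choose $\kappa\in(1,5/4)$ with $\sqrt{2\kappa/3}>c$. For large $N$, put
\[
 X=\lfloor(N/24)^{1/3}\rfloor,\qquad Y=8\kappa\log X,\qquad A=A_Y,\qquad
 H=\frac{\sigma(A)}{(\log2X)^3}.
\]
By Proposition~\ref{prop:local}, we have $A=X^{\kappa+o(1)}$, $P^+(A)\le Y$,
and
\begin{equation}\label{eq:H}
 \log H=\bigl(\sqrt{2\kappa/3}+o(1)\bigr)L(N).
\end{equation}
So Theorem~\ref{thm:asymp} applies. It gives at least $HX^3/(2A)$ ordered
triples of primes in $(X,2X]$ whose cubes sum to a multiple of $A$. This number
exceeds $X^{7/4}$.

Since $A>X$, two entries of such a triple leave at most $3^{\omega(A)}$ choices
for the third. Hence only $X^{1+o(1)}$ of the triples have a repeated entry.
Let $R(n)$ count the ordered triples of distinct primes in $(X,2X]$ whose cubes
sum to $n$. Then
\[
 \sum_{n\le24X^3,\ A\mid n}R(n)\ge\frac{HX^3}{4A}.
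\]
The sum has at most $24X^3/A$ terms. Those with $R(n)<H/192$ contribute at most
$HX^3/(8A)$. Thus the set $\mathcal N=\{n\le N:R(n)\ge H/192\}$ satisfies
\[
 \sum_{n\in\mathcal N}R(n)\ge\frac{HX^3}{8A}\ge X^{3-\kappa-o(1)}.
\]

Given $n$ and $p_3$, the number $p_1+p_2$ divides $n-p_3^3$, and its value
determines $\{p_1,p_2\}$. The divisor bound therefore gives
$R(n)\le X^{1+o(1)}$. Since $2-\kappa>3/4$, we obtain
\[
 |\mathcal N|\ge X^{2-\kappa-o(1)}\ge N^{1/4}
\]
for large $N$. Each $n\in\mathcal N$ has at least $R(n)/6\ge H/1152$ unordered
representations by three distinct primes. By \eqref{eq:H}, this exceeds
$\exp(cL(N))$ for large $N$. Finally, $L$ is eventually increasing, so
\eqref{eq:old} follows.\qed

\section{Proof of Theorem~\ref{thm:quartic}}

We start from
\[
 (u+a)^4+(u-a)^4=2(a^2+3u^2)^2-16u^4.
\]
This is a form of the classical identity $x^4+y^4+(x+y)^4=2(x^2+xy+y^2)^2$.
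Like Jacobi and Madden \cite{JM}, we apply it to two pairs of variables. For
$k\ne0$, put
\[
 u=t-s,\qquad v=t+s,\qquad a=\frac{3t}k+ks,\qquad b=\frac{3t}k-ks.
\]
Then $a^2-b^2=12st=3(v^2-u^2)$, so $a^2+3u^2=b^2+3v^2$. The four linear forms
\begin{align*}
 f_{k,1}&=u+a=(1+3/k)t+(k-1)s,& f_{k,2}&=u-a=(1-3/k)t-(k+1)s,\\
 f_{k,3}&=v+b=(1+3/k)t-(k-1)s,& f_{k,4}&=v-b=(1-3/k)t+(k+1)s
\end{align*}
therefore satisfy
\begin{equation}\label{eq:identity}
 f_{k,1}^4+f_{k,2}^4-f_{k,3}^4-f_{k,4}^4=16(v^4-u^4)=128\,st(s^2+t^2).
\end{equation}
The right side does not depend on $k$.

Let $B=(4m+1)!$, let $k$ run over $B,B^2,\dots,B^m$, and substitute $t=B^mz$.
We obtain $4m$ integer linear forms in $(s,z)$. We check the hypotheses of the
Green--Tao--Ziegler theorem.

\emph{Nonproportionality.} The ratios of the coefficient of $s$ to that of $t$
are $\pm k(k-1)/(k+3)$ and $\pm k(k+1)/(k-3)$. Since $k\ge B\ge120$,
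\[
 \frac k2<\frac{k(k-1)}{k+3}<k<\frac{k(k+1)}{k-3}<2k.
\]
Consecutive values of $k$ differ by the factor $B$, so all $4m$ ratios are
distinct.

\emph{Local conditions.} If $\ell\mid B$, every form is $\pm1$ modulo $\ell$ at
$(s,z)=(1,0)$. Suppose instead that $\ell\nmid B$, so that $\ell>4m+1$. If a
form vanished identically modulo $\ell$, then $\ell$ would divide both $k-1$
and $k+3$, or both $k+1$ and $k-3$. This would force $\ell\mid4$, which is
impossible. So the forms have at most $4m\ell<\ell^2$ zeros in $\F_\ell^2$
altogether.

\emph{The cone.} The $2m$ numbers $1\pm3/k$ are positive and distinct. Two
forms with the same coefficient of $t$ differ by a nonzero multiple of $s$.
Hence, for small enough $\delta>0$, the $4m$ forms take positive and pairwise
distinct values throughout the cone $0<s<\delta z$.

This cone therefore contains infinitely many integer points at which the $4m$
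forms are distinct primes. At each such point, \eqref{eq:identity} gives $m$
representations of the positive integer $128\,st(s^2+t^2)$. These integers are
unbounded, which proves the theorem.\qed

\end{document}
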